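\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\let\le=\leqslant
\let\ge=\geqslant

\numberwithin{equation}{section}

\begin{document}

\title[Word values and periodic verbal subgroups]{Word values, Sylow subgroups, and periodic\\ verbal subgroups of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20E18; Secondary 20D20, 20F12, 20F50}

\begin{abstract}
Khukhro and Shumyatsky showed that, for a multilinear commutator word $w$, the verbal subgroup $w(G)$ of a profinite group $G$ is locally finite provided that every pronilpotent subgroup generated by $w$-values is periodic. A short proof of this theorem is given. It rests on the focal subgroup theorem and needs no bounds for $p$-length or nonsoluble length.
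\end{abstract}

\maketitle

\section{Introduction}

\emph{Multilinear commutator words} are built up by two rules: a single variable is such a word, and so is $[u,v]$ whenever $u$ and $v$ are such words with no variable in common. The number of variables is the \emph{weight} of the word. Starting from a variable $\delta_0$ and taking for $\delta_{k+1}$ the commutator of two copies of $\delta_k$ in disjoint variables, one obtains the derived words. We write $G_w$ for the set of values of a word $w$ in a profinite group $G$, and $w(G)$ for the closed subgroup they generate; thus $\delta_k(G)=G^{(k)}$.

This paper gives a short proof of the following result.

\begin{theorem}[Khukhro and Shumyatsky \cite{KS}]\label{main}
Suppose that a multilinear commutator word $w$ and a profinite group $G$ satisfy the condition
\begin{itemize}
\item[$(*_w)$] every pronilpotent subgroup of $G$ generated by elements of $G_w$ is periodic.
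\end{itemize}
Then $w(G)$ is locally finite.
\end{theorem}

When $w$ is a variable, this is the theorem of Wilson \cite{Wil} and Zelmanov \cite{Zel} that every periodic profinite group is locally finite. For $w=[x_1,x_2]$ it is due to Detomi, Morigi and Shumyatsky \cite{DMS1}. The proof in \cite{KS} uses Baire's category theorem to find a coset of finite exponent, and deduces bounds for the nonsoluble length and, through the representation theory of Hall--Higman and Hoare, for the $p$-length of finite quotients. A sequence of extension lemmas and a separate argument on the set of primes then complete it. Those length bounds have independent interest, but we neither use nor reprove them. We show directly that $w(G)$ is periodic, and the Wilson--Zelmanov theorem enters only in the last sentence of the proof.

The natural plan is to show that the Sylow subgroups of $w(G)$ are generated by $w$-values and that only finitely many primes occur. In finite soluble groups the first assertion is true, by da Silva Alves and Shumyatsky \cite{dSS} for derived words and by Detomi, Morigi and Shumyatsky \cite{DMS2} in general. In arbitrary finite groups, Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{AFS} obtained generation by powers of $w$-values. But the plan cannot work as it stands: Detomi, Lucchini and Morigi \cite{DLM} recently found a finite group that maps onto $\mathrm{SL}_2(16)$ and whose Sylow $17$-subgroups contain no nontrivial $\delta_2$-value. Our main observation is that the obstruction is confined to the uppermost nonsoluble layer of the group, and this one layer is easily dealt with separately.

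To make this precise, fix an integer $k\ge1$. Recall that a \emph{component} of a finite group is a quasisimple subnormal subgroup. We call a closed normal subgroup $L$ of a profinite group $\Gamma$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $L=[L,\Gamma^{(k)}]$, and
\item[(A2)] for every finite quotient $\bar\Gamma$ of $\Gamma$ and every component $S$ of the image of $L$, the permutation group induced by $\bar\Gamma$ on the conjugates of $S$ is nonsoluble.
\end{itemize}
The image of an admissible subgroup in a quotient of $\Gamma$ is again admissible, and (A2) is vacuous if $\Gamma$ is prosoluble. For admissible subgroups both halves of the plan succeed.

\begin{theorem}\label{cover}
Let $\varphi\colon G\to\Gamma$ be an epimorphism of profinite groups, $L$ an admissible subgroup of $\Gamma$, and $P$ a Sylow $p$-subgroup of $G$. Then
$$
\varphi(P)\cap L\le\varphi(\langle P\cap G_{\delta_k}\rangle).
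$$
\end{theorem}

The example in \cite{DLM}, with $\Gamma=L=\mathrm{SL}_2(16)$, shows that (A2) cannot be omitted here.

\begin{theorem}\label{primes}
Let $G$ be a profinite group satisfying $(*_{\delta_k})$. Then every admissible subgroup of a quotient of $G$ involves only finitely many primes and is periodic.
\end{theorem}

These theorems are proved in \S\,\ref{s-cover} and \S\,\ref{s-primes}. In \S\,\ref{s-main} we divide $w(G)$ into four factors, of which two are admissible and the other two are periodic for simple reasons.

Throughout, subgroups are closed, generation is topological, and homomorphisms are continuous. We put $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. The set of primes dividing the orders of finite quotients of $G$ is $\pi(G)$. It is finite if $G$ is periodic and pronilpotent, since a pronilpotent group is the Cartesian product of its Sylow subgroups. We denote by $\gamma_\infty(G)$ the smallest normal subgroup with pronilpotent quotient. The \emph{Fitting height} of $G$ is the number of applications of $\gamma_\infty$ needed to reach $1$, and is infinite if $1$ is never reached. Sylow's theorems and the Frattini argument for profinite groups \cite[Ch.~2]{Wbook}, and the basic properties of components \cite[\S\,31]{Asch}, are used freely. The classification of finite simple groups is needed only in \S\,\ref{s-main}.

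\section{Covering Sylow subgroups by word values}\label{s-cover}

Here we prove Theorem~\ref{cover}, using two classical facts about a finite group $A$. The \emph{focal subgroup theorem} \cite[Theorem~7.3.4]{Gor} says that, for a Sylow subgroup $B$ of $A$, the group $B\cap A'$ is generated by the elements $s^{-1}s^t$ with $t\in A$ and $s,s^t\in B$. \emph{Baer's theorem} \cite[Satz~III.6.15]{Hup} says that $a\in A$ lies in the Fitting subgroup $F(A)$ if for each $g\in A$ some commutator $[g,a,\dots,a]$ is trivial.

We also need three small lemmas. The first is standard, and the second comes from \cite[Lemma~2.3]{AS}; compare \cite[Lemmas~2.4 and~2.5]{KS}.

\begin{lemma}\label{values}
Let $G$ be a profinite group.

{\rm (a)} If $a\in G_{\delta_k}$ and $g\in G$, then $[g,a,a]\in G_{\delta_k}$.

{\rm (b)} If $w$ is a multilinear commutator word of weight at most $k$, then $G_{\delta_k}\subseteq G_w$.
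\end{lemma}

\begin{proof}
(a) The set $G_{\delta_k}$ is invariant under conjugation and inversion. It contains $G_{\delta_{k+1}}$, because $\delta_{k+1}=\delta_k([x_1,x_2],[x_3,x_4],\dots)$. Now use $[g,a,a]=[(a^{-1})^g,a]^a$.

(b) This is clear if $w$ is a variable. If $w=[u,v]$, then $G_{\delta_{k-1}}\subseteq G_u\cap G_v$ by induction on the weight, and the claim follows.
\end{proof}

\begin{lemma}\label{comm}
If $N$ is a normal subgroup of a profinite group $G$ and $w$ is a multilinear commutator word, then $[N,w(G)]\le\langle N\cap G_w\rangle$.
\end{lemma}

\begin{proof}
Let $w_N$ be the normal subgroup generated by the values of $w$ having at least one argument in $N$. These values lie in $N$, so it suffices to show that $[N,w(G)]\le w_N$. This is clear if $w$ is a variable. Let $w=[u,v]$. The mutual commutator of two subgroups generated by normal subsets of $G$ is generated by the commutators of elements of those subsets. Hence $w(G)=[u(G),v(G)]$, and both $[u_N,v(G)]$ and $[v_N,u(G)]$ lie in $w_N$. By the three subgroup lemma and induction,
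$$
[N,w(G)]\le[N,u(G),v(G)]\,[N,v(G),u(G)]\le[u_N,v(G)]\,[v_N,u(G)]\le w_N,
$$
as required.
\end{proof}

\begin{lemma}\label{square}
A nonsoluble finite group $A$ has a $\delta_k$-value $a$ with $a^2\ne1$.
\end{lemma}

\begin{proof}
Suppose not, and let $a\in A_{\delta_k}$ and $g\in A$. As $a^2=1$, the element $a$ inverts every commutator $[h,a]$. So $[g,a,a,a]=[g,a,a]^{-2}$, which is trivial by Lemma~\ref{values}(a). By Baer's theorem $A^{(k)}\le F(A)$, and $A$ is soluble, a contradiction.
\end{proof}

In Case 2 below, the device of conjugating a word value inside one simple factor is borrowed from \cite[Proposition~2.6]{KS}, and the lifting of the conjugate back into $P$ is as in \cite[Lemma~1.1]{AFS}.

\begin{proof}[Proof of Theorem~\ref{cover}]
Put $N=\ker\varphi$ and $T=\langle P\cap G_{\delta_k}\rangle$, and denote images under $\varphi$ by bars. We must show that $\bar P\cap L\le\bar T$. Since $\bar T$ is closed, this can be checked in the finite quotients of $\Gamma$. So we assume that $\Gamma$ is finite and $L\ne1$, and use induction on $|L|$.

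It is enough to find a normal subgroup $E$ of $\Gamma$ such that
\begin{equation}\label{e-E}
1\ne E\le L\qquad\text{and}\qquad\bar P\cap E\le\bar T.
\end{equation}
Indeed, induction applied to $G\to\Gamma/E$ then gives $\bar P\cap L\le\bar P\cap\bar TE=\bar T(\bar P\cap E)=\bar T$.

\medskip
\emph{Case 1: $L$ has no components.} Then $F=F(L)$ is the generalized Fitting subgroup of $L$, so $C_L(F)\le F$. Put $E=[F,\Gamma^{(k)}]$. By (A1) we have $L\le\Gamma^{(k)}$. Thus $E=1$ would imply $L=F$, and then $L=[L,\Gamma^{(k)}]=1$. Hence $E\ne1$.

Let $Q=P\cap\varphi^{-1}(O_p(F))$ and $H=N_G(Q)$. Then $Q$ is a Sylow $p$-subgroup of the normal subgroup $QN=\varphi^{-1}(O_p(F))$, so $G=HN$ by the Frattini argument. Since $F$ is nilpotent, $\bar P\cap E=[O_p(F),\Gamma^{(k)}]$, and this is the image of $[Q,H^{(k)}]$. By Lemma~\ref{comm}, $[Q,H^{(k)}]\le\langle Q\cap H_{\delta_k}\rangle\le T$. So \eqref{e-E} holds.

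\medskip
\emph{Case 2: $L$ has a component.} Let $\Omega$ be the set of its $\Gamma$-conjugates. These commute pairwise; let $E$ be their product. The Sylow subgroup $\bar P\cap E$ of $E$ is the product of the Sylow subgroups $\bar P\cap S$ of the groups $S\in\Omega$. So we fix $S\in\Omega$ and show that $\bar P\cap S\le\bar T$. As $S$ is perfect, the focal subgroup theorem reduces this to proving that
$$
s^{-1}s^t\in\bar T\qquad\text{whenever }t\in S\text{ and }s,s^t\in\bar P\cap S.
$$

Let $Q=P\cap\varphi^{-1}(E)$ and $H=N_G(Q)$. By the Frattini argument $\Gamma=\bar HE$, so $H$ and $\Gamma$ induce the same transitive permutation group on $\Omega$. By (A2) and Lemma~\ref{square}, some $\delta_k$-value of this permutation group has a cycle of length at least $3$, and after conjugation this cycle passes through $S$. Thus there is $a\in H_{\delta_k}$ such that $S$, $S^{\bar a}$, $S^{\bar a^2}$ are distinct.

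Choose $x\in Q$ with $\bar x=s$, and put $y=[x,a,a]$. Then $y\in Q\cap G_{\delta_k}\subseteq T$ by Lemma~\ref{values}(a), and
$$
\bar y=(s^{-1})^{\bar a}\,s\,(s^{-1})^{\bar a}\,s^{\bar a^2}=sz,
$$
where $z=(s^{-2})^{\bar a}s^{\bar a^2}$ lies in $\bar Q$ and centralizes $S$. Therefore $\bar y^{\,t}=s^tz\in\bar P$. If $g\in G$ is a preimage of $t$, then $\langle y^g\rangle$ is a pro-$p$ subgroup of $NP$, so by Sylow's theorem $y^{gn}\in P$ for some $n\in N$. As $y^{gn}$ is a $\delta_k$-value, it belongs to $T$, and its image is $\bar y^{\,t}$. Hence $s^{-1}s^t=\bar y^{-1}\bar y^{\,t}\in\bar T$, and \eqref{e-E} holds again.
\end{proof}

\section{Bounding the set of primes}\label{s-primes}

We turn to Theorem~\ref{primes}. Its first assertion is an analogue of Herfort's theorem \cite{Her} that a periodic profinite group involves only finitely many primes, and our use of the Frattini argument is in the spirit of that work. The idea of obtaining commuting word values from the following result is taken from \cite[Proposition~5.12]{KS}.

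\begin{theorem}[Thompson \cite{Tho}]\label{thompson}
If a finite soluble group $A$ acts on a finite soluble group $B$ of coprime order, then the Fitting height of $B$ is at most a number depending only on $|A|$ and on the Fitting height of $C_B(A)$.
\end{theorem}

\begin{lemma}\label{fixed}
Let $a$ be an automorphism of a prosoluble group $B$, of finite order divisible by no prime in $\pi(B)$. If $C_B(a)$ is soluble, then $B$ has finite Fitting height.
\end{lemma}

\begin{proof}
The $a$-invariant open normal subgroups $U$ of $B$ have trivial intersection. In a coprime action on a finite group, fixed points lift from quotients \cite[Theorem~6.2.2]{Gor}; by compactness it follows that $C_{B/U}(a)=C_B(a)U/U$. So Theorem~\ref{thompson} bounds the Fitting height of $B/U$ independently of $U$.
\end{proof}

For the rest of this section $G$ satisfies $(*_{\delta_k})$, and $X=G_{\delta_k}$. The set $X$ is compact. Its elements have finite order, since each generates an abelian subgroup.

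\begin{proposition}\label{sequence}
Let $p_1,p_2,\dots$ be distinct primes. There is no infinite sequence $x_1,x_2,\dots$ of nontrivial elements of $X$ such that, for every $j$,
\begin{equation}\label{e-seq}
\text{the normal closure of $x_j$ in $\langle x_1,\dots,x_j\rangle$ is a pro-$p_j$ group.}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there is one. Let $H=\langle x_1,x_2,\dots\rangle$, and let $H_m$ be the normal closure of $\{x_j\mid j\ge m\}$ in $H$. Since $H/H_{m+1}$ is an image of $\langle x_1,\dots,x_m\rangle$, the factor $H_m/H_{m+1}$ is a pro-$p_m$ group. An open normal subgroup of $H$ contains every $x_j$ for which $p_j$ does not divide its index, and so contains some $H_n$. Consequently $H$ is prosoluble and
\begin{equation}\label{e-tail}
\pi(H_m)\subseteq\{p_m,p_{m+1},\dots\}.
\end{equation}
Call a subgroup $C\le H$ \emph{large} if $C\cap H_m\cap X\ne\{1\}$ for all $m$. The group $H$ is large, and if $C$ is large, then so is each $C\cap H_m$.

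\medskip
\emph{Step 1: large subgroups have infinite Fitting height.} Otherwise choose a large subgroup $C$ of least Fitting height. Then $D=\gamma_\infty(C)$ is not large, so $D\cap H_m\cap X=\{1\}$ for some $m$. Put $Y=C\cap H_m\cap X$. For $y\in Y$ and $d\in D$, Lemma~\ref{values}(a) gives
$$
[d,y,y]\in D\cap H_m\cap X=\{1\}.
$$
As $C/D$ is pronilpotent, it follows that in any finite quotient of $C$ all sufficiently long commutators $[c,y,\dots,y]$ with $c\in C$ become trivial. By Baer's theorem $\langle Y\rangle$ is pronilpotent. It is therefore periodic by $(*_{\delta_k})$, and $\pi(\langle Y\rangle)$ is finite. By \eqref{e-tail}, $Y\cap H_n=\{1\}$ for some $n\ge m$, which is impossible as $C$ is large.

\medskip
\emph{Step 2: if $C$ is large and $a\in C\cap X$, then $C_C(a)$ is large.} The element $a$ has finite order, so by \eqref{e-tail} it acts coprimely on $B=C\cap H_m$ for all but finitely many $m$. By Step 1 and Lemma~\ref{fixed}, the group $C_B(a)$ is then nonsoluble, and so contains a nontrivial $\delta_k$-value.

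\medskip
Starting with $C_1=H$, we can now successively choose $1\ne a_m\in C_m\cap H_m\cap X$ and put $C_{m+1}=C_{C_m}(a_m)$, every $C_m$ being large by Step 2. The elements $a_1,a_2,\dots$ generate a large abelian subgroup. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
Let $L$ be an admissible subgroup of $G/N$, and suppose that $\pi(L)$ is infinite. Then we can successively choose primes $p_j$ and open normal subgroups $G=N_0\ge N_1\ge\cdots$ containing $N$ so that $p_j$ does not divide $|G/N_{j-1}|$ but divides the order of the image of $L$ in $G/N_j$. These primes are distinct.

We claim that every subgroup $H$ with $HN_n=G$ contains elements $x_j\in X\setminus N_j$, $1\le j\le n$, satisfying \eqref{e-seq}. For $n=0$ the claim is empty. Let $n\ge1$, and let $P$ be a Sylow $p_n$-subgroup of $H$. Theorem~\ref{cover}, applied to the epimorphism $H\to G/N_n$, provides an element $x_n\in P\cap X$ outside $N_n$. Since $P\le H\cap N_{n-1}$, the Frattini argument gives $N_H(P)N_{n-1}=HN_{n-1}=G$. By induction we find suitable $x_1,\dots,x_{n-1}$ in $N_H(P)$. The normal closure of $x_n$ in $\langle x_1,\dots,x_n\rangle$ lies in $P$, and the claim is proved.

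In the compact space $\prod_{j\ge1}(X\setminus N_j)$, each of the conditions \eqref{e-seq} defines a closed subset, because it holds if and only if it holds in every finite quotient of $G$. By the claim with $H=G$, any finitely many of these subsets have a common point. Hence they all have a common point, contrary to Proposition~\ref{sequence}. Thus $\pi(L)$ is finite.

By Theorem~\ref{cover} and $(*_{\delta_k})$, the Sylow subgroups of $L$ are periodic. So every procyclic subgroup of $L$ is a direct product of finitely many finite groups, and $L$ is periodic.
\end{proof}

\section{Main result}\label{s-main}

Two lemmas take care of the factors of $w(G)$ to which Theorem~\ref{primes} does not apply. The first uses the familiar device of a minimal supplement.

\begin{lemma}\label{top}
Let $w$ be a multilinear commutator word, $G$ a profinite group satisfying $(*_w)$, and $K$ a normal subgroup generated by elements of $G_w$. Put $N=\gamma_\infty(K)$. Then $N=[N,K]$, the subgroup $N$ is generated by elements of $G_w$, and $K/N$ is periodic.
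\end{lemma}

\begin{proof}
A central extension of a pronilpotent group is pronilpotent, so $N=[N,K]$. Since $K\le w(G)$, Lemma~\ref{comm} gives $N=\langle N\cap G_w\rangle$.

By Zorn's lemma and compactness there is a subgroup $H$ that is minimal subject to $G=HN$. Let $Q$ be a Sylow subgroup of $K\cap H$. As $(K\cap H)/(N\cap H)\cong K/N$ is pronilpotent, $Q(N\cap H)$ is normal in $H$. The Frattini argument yields $G=N_H(Q)N$, so $Q$ is normal in $H$ by minimality. Thus $K\cap H$ is pronilpotent, and $\langle K\cap H_w\rangle$ is periodic by $(*_w)$. This subgroup maps onto $K/N$, because every element of $K\cap G_w$ is congruent modulo $N$ to an element of $H_w$, which necessarily lies in $K$.
\end{proof}

The second lemma relies on two consequences of the classification. One is Schreier's conjecture: the outer automorphism group of a finite simple group is soluble. The other is the theorem of Jones \cite{Jon}: a nontrivial law holds in only finitely many non-abelian finite simple groups, up to isomorphism. We apply the latter in the same way as \cite{KS}.

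\begin{lemma}\label{layer}
Let $R$ be the smallest normal subgroup of a profinite group $G$ with prosoluble quotient. Let $M$ be the intersection of the maximal open normal subgroups of $R$ \textup{(}with $M=1$ if $R=1$\textup{)}, and put $L=[M,R]$.

{\rm (a)} The subgroup $L$ is admissible in $G$.

{\rm (b)} If all $\delta_k$-values in $G$ have finite order, then $R/L$ has finite exponent.
\end{lemma}

\begin{proof}
(a) Since $G/R'$ is prosoluble, $R$ is perfect; in particular, $R\le G^{(k)}$. By the three subgroup lemma $L=[M,[R,R]]\le[L,R]$, which gives (A1).

Suppose that (A2) fails for a component $S$ of $\bar L$ in a finite quotient $\bar G$. Then $\bar R$ normalizes $S$, so $R$ acts on the simple group $S/Z(S)$. Being perfect, $R$ induces only inner automorphisms by Schreier's conjecture, and it induces all of them because $S\le\bar R$. The kernel of this action is thus a maximal open normal subgroup of $R$, and so contains $M$. But $S\le\bar M$, and $S$ acts nontrivially on $S/Z(S)$, a contradiction.

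(b) As $R$ is perfect, $R/M$ is a Cartesian product of non-abelian finite simple groups $S_i$. Any family of $\delta_k$-values, one in each $S_i$, is a $\delta_k$-value of the product, and so has finite order. Hence the $S_i$ satisfy a common law $\delta_k^{\,e}=1$ with $e\ge1$, and by the theorem of Jones they fall into finitely many isomorphism types.

A finite quotient of $R/L$ is a perfect central extension of a direct product of some of the $S_i$. It is therefore a product of pairwise commuting quasisimple groups, each a central extension of some $S_i$. The orders of these quasisimple groups are bounded, since Schur multipliers of finite groups are finite. This gives one bound for the exponents of all finite quotients of $R/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ satisfy $(*_w)$, and take for $k$ the weight of $w$. By Lemma~\ref{values}(b), the group $G$ satisfies $(*_{\delta_k})$ and $G/w(G)$ is soluble. Put $K_0=w(G)$ and $K_{i+1}=\gamma_\infty(K_i)$, and let $K=K_{k+1}$. Then $G/K$ is prosoluble, so with $R$ and $L$ as in Lemma~\ref{layer} we have a series of normal subgroups
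$$
w(G)\ge K\ge R\ge L\ge1.
$$

The factor $w(G)/K$ is periodic by $k+1$ applications of Lemma~\ref{top}. The same lemma gives $K=[K,K_k]$, and $K_k\le G^{(k)}$ because $K_{i+1}\le K_i'$ for all $i$. Hence $K/R$ is admissible in the prosoluble group $G/R$, and is periodic by Theorem~\ref{primes}. The factor $R/L$ is periodic by Lemma~\ref{layer}(b), and $L$ is periodic by Lemma~\ref{layer}(a) and Theorem~\ref{primes}.

Thus $w(G)$ is a periodic profinite group. By the Wilson--Zelmanov theorem \cite{Wil,Zel} it is locally finite.
\end{proof}

\end{document}
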